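# Optimal bounds for the non-real eigenvalues of indefinite Sturm–Liouville problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-real eigenvalues of $-y''+qy=\lambda wy$ when $\|q_-\|_1\le a$. For every integrable sign-changing weight and all large $a$, we determine the supremum of their moduli up to absolute constants in size and scale. For weights with one turning point and $|w|\ge1$, we determine the exact region they fill. In this case
$$|\lambda|<0.6465\ldots\|q_-\|_1^2,\qquad |\operatorname{Im}\lambda|<\tfrac12\coth^2(\pi/2)\,\|q_-\|_1^2 ,$$
and both constants are best possible.

## 1. Introduction

Consider
$$-y''+qy=\lambda wy\quad\text{on an interval } I, \tag{1.1}$$
where $q$ and $w$ are real, $w\neq0$ a.e., and $w$ changes sign. At a finite endpoint we impose the Dirichlet condition. At an infinite endpoint we require $y\in L^2(|w|\,dx)$. Write $q_\pm=\max\{\pm q,0\}$. Mingarelli [9] asked for a priori bounds on the non-real eigenvalues.

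### Known results

Let $a=\|q_-\|_1$.

* Qi and Chen [10] treat $I=(-1,1)$. If $xw(x)>0$ a.e. and $8a^2\operatorname{mes}\{xw<\varepsilon_1\}<1$, they prove
$$|\operatorname{Re}\lambda|\le 4(a+4a^2)/\varepsilon_1,\qquad |\operatorname{Im}\lambda|\le 4a/\varepsilon_1 .\tag{1.2}$$
For $w=\operatorname{sgn}x$ this gives $64a^3+256a^4$ and $64a^3$. They have a similar result for $w\in H^1$.
* Behrndt, Chen, Philipp and Qi [2] allow general boundary conditions and any weight having the sign of an $H^1$ function. For finitely many turning points and $|w|\ge1$, their bounds have order $a^2$ for $\operatorname{Im}\lambda$ and $a\|q\|_1$ for $\operatorname{Re}\lambda$. Qi, Xie and Chen [11] give bounds under integrability assumptions alone.
* For $I=\mathbb R$, $w=\operatorname{sgn}x$ and $q\in L^1$, Behrndt, Schmitz and Trunk [3] prove $|\lambda|\le\|q\|_1^2$ and
$$|\operatorname{Im}\lambda|\le24\sqrt3\,a^2\approx41.6\,a^2,\qquad|\lambda|\le(24\sqrt3+18)\,a^2\approx59.6\,a^2. \tag{1.3}$$
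More general coefficients are treated in [4].
* In the same setting, Cuenin and Ibrogimov [6] prove $2|\lambda|^2\le(|\lambda|+|\operatorname{Re}\lambda|)\|q\|_1^2$. Hence
$$|\operatorname{Im}\lambda|\le\tfrac{3\sqrt3}8\|q\|_1^2\approx0.6495\,\|q\|_1^2,\qquad |\lambda|\le\|q\|_1^2. \tag{1.4}$$
These bounds are sharp for *complex* potentials.

To my knowledge, the optimal bound in terms of $q_-$ was not known even for $w=\operatorname{sgn}x$, and no bound for general weights had been shown to have the right size.

### First result: all weights

Let $I=(-1,1)$ and $w\in L^1(I)$. With $\sup\emptyset=0$, put
$$R_w(a)=\sup\{|\lambda|:\ \lambda\notin\mathbb R\text{ is an eigenvalue of (1.1) for some real }q\in L^1\text{ with }\|q_-\|_1\le a\}.$$
Let $W$ be a primitive of $w$, and let $W_J$ be its mean over an interval $J\subset I$. Define
$$\omega_J=\Big(\frac1{|J|}\int_J|W-W_J|^2\Big)^{1/2},\qquad\omega(\ell)=\min_{|J|=\ell}\omega_J>0\qquad(0<\ell\le2),$$
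$$\Lambda_w=\max_\pm\ \inf\Big\{\int|\chi'|^2:\ \chi\in H_0^1(I),\ \pm\int w|\chi|^2=1\Big\}.$$

**Theorem 1.** *Let $a>0$ and $0<\ell\le2$.*

*(i) If $a\ell<4$, then*
$$R_w(a)\le\frac{8}{(2-\sqrt{a\ell})^2\,\ell\,\omega(\ell)}.$$

*(ii) If $a\ell>4$, then*
$$R_w(a)\ge\frac{\min\{1,\,a\ell/4-1\}}{\ell\,\omega(\ell)},$$
*provided the right side exceeds $\Lambda_w$.*

Take $\ell=1/a$ and $\ell=8/a$, and note that $\omega\le\|w\|_1/2$. For every weight and every $a>4\max\{1,\Lambda_w\|w\|_1\}$ we obtain
$$\boxed{\ \frac{a}{8\,\omega(8/a)}\ \le\ R_w(a)\ \le\ \frac{8a}{\omega(1/a)}\ }$$
Nothing is assumed about turning points or regularity.

For example, $w=|x|^\nu\operatorname{sgn}x$ with $\nu\ge0$ has $\omega(\ell)\asymp\ell^{\nu+1}$. So $R_w(a)\asymp a^{\nu+2}$, whereas (1.2) gives $O(a^{2\nu+4})$.

### Second result: the exact region

Now let $I=(x_-,x_+)\ni0$ be bounded or unbounded. Assume

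**(H)** $q$ and $w$ are integrable on bounded subintervals of $I$, $q_-\in L^1(I)$, and $w(x)\operatorname{sgn}x\ge1$ a.e.

If instead $w\operatorname{sgn}x\ge w_0>0$, replace $\lambda$ by $w_0\lambda$ in the bounds below.

For $-1<\alpha<1$ put
$$t=\sqrt{\frac{1-\alpha}{1+\alpha}},\qquad C(t)=\frac{\sqrt{1+t^2}}{2t}\tanh\frac{\pi t}2,\qquad c=C(1/t),\qquad d=C(t).$$
Consider the differential equation
$$\frac{dp}{dm}=\frac{m^2-p^2}{D_\alpha(p,m)},\qquad D_\alpha(p,m)=1-2m(p+\alpha m). \tag{1.5}$$
Let $f_\alpha$ be its solution with $f_\alpha(c)=c$. For $\alpha\geq0$, let $g_\alpha$ be its solution with $g_\alpha(d)=-d$. Section 3 shows that
$$A(\alpha)=\min_{0<m\le c}\big(f_\alpha(m)-g_\alpha(m)\big),\qquad0\le\alpha<1,$$
is well defined and positive.

**Theorem 2.** *Let $\lambda\notin\mathbb R$ and $\alpha=|\operatorname{Re}\lambda|/|\lambda|$.*

*(i) If (H) holds and $\lambda$ is an eigenvalue of (1.1), then $A(\alpha)\sqrt{|\lambda|}<\|q_-\|_1$.*

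*(ii) There is $L=L(\alpha)<\infty$ with the following property. If $w=\operatorname{sgn}x$, $A(\alpha)\sqrt{|\lambda|}<a$ and $\pm L/\sqrt{|\lambda|}\in I$, then $\lambda$ is an eigenvalue for some bounded, compactly supported, real $q$ with $\|q_-\|_1<a$.*

Thus on $I=\mathbb R$ the non-real eigenvalues with $\|q_-\|_1\le a$ fill exactly the set
$$\big\{\lambda\notin\mathbb R:\ A(|\operatorname{Re}\lambda|/|\lambda|)^2\,|\lambda|<a^2\big\}.$$

**Theorem 3.** *Let $y_*=0.24365\ldots$ be the root in $(0,1)$ of $\frac1{1-y}+\operatorname{artanh}y=\frac\pi2$. Under (H), every non-real eigenvalue satisfies*
$$|\lambda|<\frac{\|q_-\|_1^2}{(1+y_*)^2}=0.6465\ldots\|q_-\|_1^2,$$
$$|\operatorname{Im}\lambda|<\frac{\coth^2(\pi/2)}2\,\|q_-\|_1^2=0.5944\ldots\|q_-\|_1^2 .$$
*Both constants are optimal on every interval $I\ni 0$, already for $w=\operatorname{sgn}x$. The first is also the optimal constant for $|\operatorname{Re}\lambda|$.*

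This replaces the constants in (1.3) by the optimal ones. For real potentials it also improves both bounds in (1.4), with no dependence on $q_+$ and for a larger class of weights. The full enclosure of [6], which does use $q_+$, can still be smaller near the imaginary axis.

**Methods and credit.** The upper bound in Theorem 1 starts from the energy identity used in [10]. Primitives of indefinite weights also occur in Lyapunov inequalities [7]. The lower bound uses Pontryagin's theorem and the classical eigencurve idea (see [5]). Theorem 2 treats the Riccati equation as a control problem with control $q$ and constructs a verification function for it.

## 2. Proof of Theorem 1

If $|J|=\ell$ and $\chi\in H^1_0(J)$, then
$$\|\chi\|_\infty\le\tfrac12\sqrt\ell\,\|\chi'\|_2,\qquad\Big|\int_Jw\chi\Big|=\Big|\int_J(W-W_J)\chi'\Big|\le\sqrt\ell\,\omega_J\|\chi'\|_2. \tag{2.1}$$
The last inequality is an equality when $\chi'$ is a multiple of $W-W_J$.

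### The upper bound

Let $\lambda\notin\mathbb R$ have an eigenfunction $\varphi$ with $\max|\varphi|=|\varphi(x_0)|=1$. Taking imaginary parts in $\int(|\varphi'|^2+q|\varphi|^2)=\lambda\int w|\varphi|^2$ shows that both sides vanish. Hence
$$\int(|\varphi'|^2+q_+|\varphi|^2)\le a. \tag{2.2}$$

Let $\delta=1-\frac12\sqrt{a\ell}$, and let $(x_1,x_2)$ be the component of $\{|\varphi|>\delta\}$ containing $x_0$. By Cauchy–Schwarz,
$$a\ge(1-\delta)^2\Big(\frac1{x_0-x_1}+\frac1{x_2-x_0}\Big)\ge\frac{a\ell}{x_2-x_1}.$$
So this component contains an interval $J$ of length $\ell$.

On $J$ put $z=\varphi'/\varphi$. Then $\lambda w=q-z^2-z'$, and (2.2) gives $\int_J(|z|^2+q_+)\le a/\delta^2$. Test the equation against the extremal $\chi$ in (2.1), normalised by $\ell\|\chi'\|_2^2=1$. Since $|\chi|\le\frac12$ and $a\ell=4(1-\delta)^2$,
$$|\lambda|\,\omega_J\le\frac a2\Big(1+\frac1{\delta^2}\Big)+\frac1\delta\sqrt{\frac a\ell}=\frac{2(1-\delta)(1+\delta^2-\delta^3)}{\ell\delta^2}\le\frac2{\ell\delta^2}.$$
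This proves (i).

### The lower bound

Let $r_b=\min\{1,b\ell/4-1\}/(\ell\omega(\ell))$. Fix $b<a$ and $R$ with $\Lambda_w<R<r_b$. It suffices to find a potential with $\|q_-\|_1\le a$ and a non-real eigenvalue of modulus greater than $R$.

**Step 1: a large eigenvalue with $\lambda\int w|\varphi|^2\le0$.** Choose $J$ with $|J|=\ell$ and $\omega_J=\omega(\ell)$. Let $x_0$ be its midpoint, and put
$$q_n=n\mathbf 1_{I\setminus J}-\tfrac{bn}2\mathbf 1_{\{|x-x_0|<1/n\}},\qquad\mathfrak t_n(u,v)=\int(u'\bar v'+q_nu\bar v)\quad\text{on }H^1_0(I).$$
For large $n$ we have $\|(q_n)_-\|_1=b$. Since $b\ell>4$, the form $\mathfrak t_n$ is also negative on the tent function of $J$ for large $n$.

For such $n$ there is an eigenpair $(\lambda_n,\varphi_n)$ for $q_n$ with $\mathfrak t_n(\varphi_n,\varphi_n)\le0$. If $\mathfrak t_n$ is degenerate, take $\lambda_n=0$. Otherwise $(H_0^1,\mathfrak t_n)$ is a Pontryagin space with $\kappa\ge1$ negative squares, because $\mathfrak t_n$ is a compact perturbation of $\int u'\bar v'$. The operator $B$ defined by $\mathfrak t_n(Bu,v)=\int wu\bar v$ is bounded, injective and self-adjoint in this space. By Pontryagin's theorem [1], a bounded self-adjoint operator in such a space has a $\kappa$-dimensional non-positive invariant subspace. Take an eigenvector $\varphi_n$ of $B$ in it, and call its eigenvalue $1/\lambda_n$.

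We claim that $\liminf|\lambda_n|\ge r_b$. Normalise $\max|\varphi_n|=1$. Then
$$\|\varphi_n'\|_2^2+n\int_{I\setminus J}|\varphi_n|^2\le b .$$
Suppose $\lambda_n\to\lambda\in\mathbb C$ along a subsequence. Along a further subsequence, $\varphi_n$ converges uniformly and weakly in $H^1$ to some $\varphi\in H_0^1(J)\setminus\{0\}$. The limit satisfies
$$\int_J\varphi'\bar\chi'-b\,\varphi(x_0)\overline{\chi(x_0)}=\lambda\int_Jw\varphi\bar\chi\qquad(\chi\in H^1_0(J)).$$
Give $H_0^1(J)$ the norm $\|\chi'\|_2$. Evaluation at $x_0$ has squared norm $\ell/4$. So the left side is $\langle(1-\frac{b\ell}4\Pi)\varphi,\chi\rangle$, with $\Pi$ an orthogonal projection of rank one. By (2.1), the modulus of the right side is at most
$$|\lambda|\sqrt\ell\,\omega(\ell)\,\|(\varphi\bar\chi)'\|_2\le|\lambda|\,\ell\,\omega(\ell)\,\|\varphi'\|_2\|\chi'\|_2 .$$
Taking the supremum over unit vectors $\chi$ gives $|\lambda|\ge r_b$, as claimed.

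We therefore have a potential $q$ with $\|q_-\|_1=b$ and an eigenpair with $|\lambda|>R$ and $\lambda\int w|\varphi|^2\le0$. If $\lambda\notin\mathbb R$, we are done. From now on, $\lambda$ and $\varphi$ are real.

**Step 2: reduction to $\int w\varphi^2=0$.** Suppose $\lambda\int w\varphi^2<0$. Let $\psi''+\lambda w\psi=0$ with $\psi(-1)=0$ and $\psi'(-1)=1$. Since $|\lambda|>\Lambda_w$, the form $\int(|\chi'|^2-\lambda w|\chi|^2)$ takes negative values. By Jacobi's criterion, $\psi$ has a zero in $(-1,1)$. Redefine $\psi$ to be $0$ after its first such zero. Then $\psi\ge0$ and $\lambda\int w\psi^2=\int\psi'^2>0$.

The derivatives of $|\varphi|$ and $\psi$ are absolutely continuous apart from finitely many upward jumps at interior points. Remove a jump of size $j$ at $\xi$ by adding
$$\frac j{4\varepsilon}\,(\varepsilon-|x-\xi|)_+^2 . \tag{2.3}$$
This turns $|\varphi|$ and $\psi$ into functions $u,v\in W^{2,1}\cap H_0^1$ with $u>0$ and $v\ge0$ on $I$. For small $\varepsilon$ we still have $\lambda\int wu^2<0<\lambda\int wv^2$. Hence $\rho=u+sv$ satisfies $\int w\rho^2=0$ for some $s>0$.

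Put $\tilde q=\rho''/\rho+\lambda w$. Near $\pm1$ we have $\tilde q=q|\varphi|/\rho$ and $|\varphi|\le\rho$, so $\tilde q\in L^1$. The terms (2.3) are nonnegative and have nonnegative second derivative a.e. Therefore
$$\tilde q_-\le q_-+|\lambda w|\mathbf 1_{N_\varepsilon},$$
where $N_\varepsilon$ is the $\varepsilon$-neighbourhood of the jump points. For small $\varepsilon$ we get $\|\tilde q_-\|_1<a$. Replace $(q,\varphi)$ by $(\tilde q,\rho)$.

**Step 3: leaving the real axis.** We now have $\|q_-\|_1<a$ and a real eigenvalue $\lambda_0$ with $|\lambda_0|>R$ and $\int w\varphi^2=0$. Let $\Delta(\lambda,E)=y(1)$, where
$$-y''+qy=(\lambda w+E)y,\qquad y(-1)=0,\quad y'(-1)=1 .$$
At $(\lambda_0,0)$, Green's identity gives
$$y'(1)\,\partial_E\Delta=\int y^2\neq0,\qquad y'(1)\,\partial_\lambda\Delta=\int wy^2=0 .$$
So $\Delta=0$ defines an analytic function $E(\lambda)$ near $\lambda_0$. It is real on the real axis, and $E(\lambda_0)=E'(\lambda_0)=0$.

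Either $E\equiv0$, or $\operatorname{Im}E(\lambda_0+re^{i\theta})=c_0r^k(\sin k\theta+O(r))$ with $k\ge2$ and $c_0\ne0$. In both cases $E(\lambda)$ is real at non-real points $\lambda$ arbitrarily close to $\lambda_0$. Such a $\lambda$ is an eigenvalue for the real potential $q-E(\lambda)$. If it is close enough to $\lambda_0$, then $|\lambda|>R$ and $\|(q-E(\lambda))_-\|_1<a$. ∎

## 3. The curves $f_\alpha$ and $g_\alpha$

Let $\lambda=e^{i\vartheta}=\alpha+i\beta$ with $0<\vartheta<\pi$, so that $t=\tan(\vartheta/2)$. Suppose $\varphi''=(q+\lambda\sigma)\varphi$ with $q,\sigma$ real and $\varphi$ nowhere zero. Write
$$z=\varphi'/\varphi=p+\lambda m,\qquad p,m\in\mathbb R .$$
Since $\lambda^2=2\alpha\lambda-1$, the Riccati equation $z'=q+\lambda\sigma-z^2$ is equivalent to
$$p'=q+m^2-p^2,\qquad m'=\sigma-1+D_\alpha(p,m). \tag{3.1}$$
Thus (1.5) describes the orbits for $q=0$ and $\sigma=1$.

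**Lemma 4.** *The function $\eta(t)=-tC'(t)/C(t)$ satisfies*
$$0<\eta(t)\le\frac{2t^2}{(1+t^2)(3+t^2)}<0.27 .$$
*Hence $C$ decreases from $\pi/4$ to $1/2$ on $(0,\infty)$, and $\frac12<c\le d<\frac\pi4$ when $\alpha\ge0$.*

*Proof.* The product formula for $\sinh$ gives
$$\eta=\frac1{1+t^2}-\frac{\pi t}{\sinh\pi t}=\frac{1-P^{-1}}{1+t^2},\qquad P=\prod_{n\ge2}\Big(1+\frac{t^2}{n^2}\Big).$$
Now use $1<P\le e^{2t^2/3}$ and $1-e^{-x}\le2x/(2+x)$ for $x\ge0$. The resulting bound has maximum $2-\sqrt3<0.27$. ∎

**Lemma 5.**

*(a) For $-1<\alpha<1$, the solution $f=f_\alpha$ exists on $(0,c]$. It satisfies $D_\alpha(f,m)>0$ and $f'\le0$, and $f(m)=\frac1{3m}+O(m)$ as $m\to0$.*

*(b) For $0\le\alpha<1$, the solution $g=g_\alpha$ exists on $(0,d]$. It satisfies $-d\le g\le-m$, $D_\alpha(g,m)\ge1$ and $g'\le0$. Moreover $|g'|\le\frac13$ on $[\frac12,d]$.*

*(c) For $0\le\alpha<1$ there is a unique $m_0\in(0,c]$ with $f'(m_0)=g'(m_0)$. We have $f'<g'$ on $(0,m_0)$ and $f'>g'$ on $(m_0,c]$. Consequently*
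$$0<A(\alpha)=f(m_0)-g(m_0)\le c+d,\qquad A(0)=\sqrt2\tanh(\pi/2).$$

*Proof.* (a) Let $k=e^{i\vartheta/2}$ and $\varphi=\sinh(kx)/k$. Write $kx=\xi+i\zeta$, and let $x$ range over the interval on which $0<\zeta\le\pi/2$. Then
$$(p+m)\cos\tfrac\vartheta2-i(p-m)\sin\tfrac\vartheta2=\frac zk=\coth kx=\frac{\sinh2\xi-i\sin2\zeta}{\cosh2\xi-\cos2\zeta}.$$
So $p\ge|m|$. At $\zeta=\pi/2$ we have $\xi=\pi/(2t)$, and hence $p=m=c$.

Next, $m=|\varphi|^{-2}\int_0^x|\varphi|^2>0$ and $(\arg\varphi)'=\beta m$. Since $\sinh kx$ stays in the closed first quadrant, $\arg\varphi$ increases from $0$ to $(\pi-\vartheta)/2$. From $z'=-\varphi^{-2}$ we get
$$\beta D_\alpha(p,m)=\beta m'=|\varphi|^{-2}\sin(2\arg\varphi)>0 .$$
So this orbit is the graph of $f$ over $(0,c]$, and $f'\le0$. The asymptotics follow from $z=1/x+\lambda x/3+O(x^3)$.

(b) On the triangle $\{m\ge0,\ -d\le p\le-m\}$ we have $D_\alpha\ge1$ and $dp/dm\le0$. On its side $p=-m$ we have $\frac{d}{dm}(p+m)=1$. So the solution stays in the triangle as $m$ decreases from $d$.

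Put $y=-g-m\ge0$. Then $D_\alpha(g,m)\ge1+2my$, so
$$|g'|\le\frac{y(2m+y)}{1+2my}. \tag{3.2}$$
For $m\ge\frac12$ we have $m+y<0.8$ and $y<0.3$. Hence $4my+3y^2\le4y(m+y)<1$, which makes the right side of (3.2) less than $\frac13$.

(c) Differentiating (1.5) shows that every solution $p(m)$ satisfies
$$p''=\frac{2m\,(1+2\alpha p'+p'^2)}{D_\alpha(p,m)},\qquad\text{where }1+2\alpha p'+p'^2\ge\beta^2. \tag{3.3}$$
Since $f>0>g$, we have $0<D_\alpha(f,m)<D_\alpha(g,m)$. Thus $f''>g''$ wherever $f'=g'$, so $f'-g'$ has at most one zero. Also $f-g\to\infty$ as $m\to0$, and $f'(c)=0\ge g'(c)$. This gives $m_0$ and the sign pattern.

Finally $A(\alpha)\le c-g(c)\le c+d$. If $\alpha=0$, then $m_0=c=d$, so $A(0)=2C(1)$. ∎

## 4. Proof of Theorem 2(i)

Rescale $x$ by $\sqrt{|\lambda|}$, and conjugate and reflect if necessary. We may then assume $\lambda=\alpha+i\beta$ with $|\lambda|=1$, $\beta>0$ and $\alpha\ge0$. We must show $\|q_-\|_1>A:=A(\alpha)$.

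Extend $f=f_\alpha$ by $c$ for $m\ge c$. For $m\ge d$, extend $g=g_\alpha$ by $-d$ and $\tilde f=f_{-\alpha}$ by $d$. All three functions are $C^1$ and nonincreasing on $(0,\infty)$.

For $\mu\in(-1,1)$, call a nonincreasing $h\in C^1(0,\infty)$ a **$\mu$-barrier** if $h(m)+A\le\frac1{3m}+o(1)$ as $m\to0$, and
$$Q(p):=m^2-p^2-h'(m)D_\mu(p,m)>0\qquad\text{whenever }h(m)<p<h(m)+A .$$
For fixed $m$, $Q$ is a strictly concave quadratic in $p$.

**Lemma 6.** *Let $h=f-A$ on $(0,m_0]$ and $h=g$ on $[m_0,\infty)$. Then $h$ is an $\alpha$-barrier and $h\ge-d$. The function $\tilde h=\tilde f-A$ is a $(-\alpha)$-barrier.*

*Proof.* The condition at $m=0$ follows from Lemma 5(a). By Lemma 5(c), $h$ is $C^1$ and
$$h'=\min\{f',g'\},\qquad g\le h<h+A\le f .$$
By concavity, it suffices to check $Q(g)\ge0$ and $Q(f)\ge0$.

* For $m\le d$, $Q(g)=(g'-h')D_\alpha(g,m)\ge0$.
* For $m\ge d$, $Q(g)=m^2-d^2\ge0$.
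* For $m\le c$, $Q(f)=(f'-h')D_\alpha(f,m)\ge0$.
* For $m>c$ we have $|h'|\le\frac13$ by Lemma 5(b), and
$$D_\alpha(c,m)=D_\alpha(c,c)-2c(m-c)-2\alpha(m^2-c^2)\ge-3(m^2-c^2).$$
Hence $Q(f)\ge(m^2-c^2)(1-3|h'|)\ge0$.

Now consider $\tilde h$, and note that $A\le2d\le2\tilde f$. For $m\le d$, the roots of its quadratic are $\tilde f$ and $2m\tilde f'-\tilde f$. The second root is at most $-\tilde f\le\tilde f-A$. For $m\ge d$, the quadratic is $m^2-p^2$, which is positive on $(d-A,d)\subset(-d,d)$. ∎

Write $[s]=\min\{A,\max\{0,s\}\}$.

**Lemma 7.** *Let $|\lambda|=1$ and $\operatorname{Im}\lambda>0$, and let $h$ be a $(\operatorname{Re}\lambda)$-barrier. Let $q$ and $\sigma\ge1$ be integrable on bounded subintervals of $(x_-,0)$, with $q_-\in L^1$. Let $\varphi\not\equiv0$ solve $\varphi''=(q+\lambda\sigma)\varphi$ and satisfy the boundary condition at $x_-$.*

*Then $\varphi\ne0$ and $m>0$ on $(x_-,0]$, and $K=[\,p-h(m)\,]$ satisfies*
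$$\int_{x_-}^0q_-\ge A-K(0).$$
*The inequality is strict if $K(0)<A$.*

*Proof.* First let $x_-$ be finite. Then $\operatorname{Im}(\varphi'\bar\varphi)=\operatorname{Im}\lambda\int_{x_-}^x\sigma|\varphi|^2>0$. So $\varphi\neq0$ and
$$m=|\varphi|^{-2}\int_{x_-}^x\sigma|\varphi|^2>0 .$$
The function $K$ is locally absolutely continuous. By (3.1), almost everywhere on the open set $\{0<K<A\}$,
$$K'=q+Q(p)-h'(m)(\sigma-1)>-q_- . \tag{4.1}$$
Elsewhere $K'=0$ a.e. Both assertions therefore follow once we show that $K(x)\to A$ as $x\to x_-$.

Put $s=x-x_-$ and normalise $\varphi'(x_-)=1$. Since $q+\lambda\sigma$ is integrable and $\varphi=O(s)$, we have $\varphi'=1+o(s)$ and $\varphi=s(1+o(s))$. Thus $z=1/s+o(1)$, so $m\to0$ and $p=1/s+o(1)$. From $\sigma\ge1$ we get $m\ge\frac s3(1+o(s))$. Hence $h(m)+A\le1/s+o(1)=p+o(1)$, and $K\to A$.

Now let $x_-=-\infty$. We use two standard facts of Weyl theory (see [8], [12]).

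1. If $-d^2/dx^2+q$ is bounded below, as it is when $q_-\in L^1$, then it is in the limit point case at $-\infty$. So some solution of $y''=qy$ is not in $L^2$ there. That solution is not in $L^2(\sigma\,dx)$ either, so the limit point case also holds for the weight $\sigma$.
2. In the limit point case, for a non-real spectral parameter, the square integrable solution has no zeros. Its logarithmic derivative $z(x)$ is non-real and is the limit of the logarithmic derivatives $z_n(x)$ of the solutions vanishing at $-n$.

It follows that $m>0$. Apply the finite case on $(-n,x]$ and let $n\to\infty$. This gives $K(x)\ge A-\int_{-\infty}^xq_-$. So again $K(x)\to A$ as $x\to-\infty$, and (4.1) finishes the proof. ∎

Let $\varphi$ be the eigenfunction, and let $(p,m)$ be its coordinates at $x=0$. Apply Lemma 7 on the left of $0$, with $\sigma=-w$ and the barrier $h$. The terminal value is $K=[\,p-h(m)\,]$.

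The function $\overline{\varphi(-x)}$ solves an equation of the same type on $(-x_+,0)$, with parameter $-\bar\lambda=-\alpha+i\beta$ and $\sigma(x)=w(-x)$. Its coordinates at $0$ are $(-p,m)$. Apply Lemma 7 to it with the barrier $\tilde h$. The terminal value is
$$\tilde K=[\,A-p-\tilde f(m)\,]=A-[\,p+\tilde f(m)\,].$$
Since $\tilde f\ge d\ge-h$, we have $K+\tilde K\le A$. In particular one of $K,\tilde K$ is less than $A$. Adding the two inequalities gives
$$\|q_-\|_1>2A-K-\tilde K\ge A .\qquad∎$$

## 5. Proof of Theorem 2(ii)

Normalise $\lambda$ as in Section 4, and let $\sigma=-\operatorname{sgn}x$. Join the following pieces to form a solution of (3.1) on a bounded interval $(-L_1,L_2)$.

1. Follow the orbit $p=f_\alpha(m)$ from $m=0$ to $m=m_0$.
2. Let $p$ jump by $-A$, landing on the graph of $g_\alpha$.
3. Follow that graph to $(p,m)=(-d,d)$. This takes finite time because $m'\ge1$. Choose the origin of $x$ so that the arrival is at $x=0$.
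4. For $x>0$ put $(p,m)(x)=(-\tilde p,\tilde m)(L_2-x)$. Here $(\tilde p,\tilde m)$ is the orbit of Lemma 5(a) for $-\alpha$, and $L_2$ is the time at which it reaches $(d,d)$.

Then $\exp\int(p+\lambda m)$ is a Dirichlet eigenfunction on $(-L_1,L_2)$ for the potential $-A\delta_{x_0}$, where $x_0\le0$ is the position of the jump. Put $L=\max\{L_1,L_2\}$.

It remains to pass to $I$ and to a bounded potential without changing $\lambda$. We do this by modifying $m$. A positive function $m$ determines $p$ and a real $q$ through (3.1):
$$p=\frac{\sigma-m'}{2m}-\alpha m,\qquad q=p'+p^2-m^2. \tag{5.1}$$

*Removing the endpoints.* Take the solution for the potential $N\delta_{-L_1}$ that satisfies the boundary condition at $x_-$. Normalise its right derivative at $-L_1$ to be $1$. Its value at $-L_1$ then tends to $0$ as $N\to+\infty$. Hence its coordinate $m_N>0$ converges to $m$ in $C^2$ on compact subintervals of $(-L_1,x_0)$.

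On one such subinterval, pass from $m_N$ to $m$ with a fixed smooth cut-off function. By (5.1), this creates a potential there that tends uniformly to $0$ as $N\to\infty$. Do the same at $L_2$, and fix a large $N$.

*Removing the three point masses.* A term $\mu\delta_\xi$ in the potential corresponds to a jump $j=-2\mu\,m(\xi)$ of $m'-\sigma$. Add the function (2.3) to $m$. For small $\varepsilon$, $m$ stays positive and $p$ becomes Lipschitz near $\xi$. By (5.1), the point mass is replaced by $\mu/(2\varepsilon)+O(1)$ on $\{|x-\xi|<\varepsilon\}$, and nothing changes elsewhere.

The resulting $q$ is real, bounded and compactly supported, and $\|q_-\|_1$ is as close to $A$ as we wish. The function $\exp\int(p+\lambda m)$ solves (1.1). Near each endpoint of $I$ it is a multiple of the solution satisfying the boundary condition there, so it is an eigenfunction. ∎

## 6. Proof of Theorem 3

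For fixed $\alpha$, Theorem 2(ii) applies on any $I$ once $|\lambda|$ is large. Since $A(0)^2=2\tanh^2(\pi/2)$, it suffices to prove, for $0\le\alpha<1$ and $\beta=\sqrt{1-\alpha^2}$, that
$$A(\alpha)>1+y_*,\qquad\lim_{\alpha\to1}A(\alpha)=1+y_*, \tag{6.1}$$
$$A(\alpha)^2\ge\beta\,A(0)^2. \tag{6.2}$$
We use the values $0.243<y_*<0.244$ and $A(0)^2<1.683$.

### Preliminary estimates

Put $\gamma=\frac{1-\alpha}8=\frac{t^2}{4(1+t^2)}\in(0,\frac18]$. We claim that
$$c\ge\tfrac12+\gamma,\qquad d\ge\tfrac\pi4-1.16\,\gamma,\qquad m_0>\tfrac12. \tag{6.3}$$

Since $t\le1$, the first three terms of the Taylor series give $\cosh\frac\pi{2t}\ge1.2(1+t^{-2})=0.3/\gamma$. Therefore
$$4c^2(1-4\gamma)=\tanh^2\frac\pi{2t}\ge1-12\gamma^2\ge(1+2\gamma)^2(1-4\gamma).$$
This is the first claim.

Integrating the bound in Lemma 4 gives $d\ge\frac\pi4\sqrt{1-8\gamma/3}$. By concavity on $[0,\frac18]$, this is at least $\frac\pi4-2\pi(1-\sqrt{2/3})\gamma$. Since $2\pi(1-\sqrt{2/3})<1.16$, the second claim follows.

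Finally let $F=f(\frac12)\ge c\ge\frac12+\gamma$. Then $F^2-\frac14>\gamma$, and
$$0<D_\alpha(F,\tfrac12)=\tfrac12-F+4\gamma\le3\gamma .$$
So $f'(\frac12)<-\frac13\le g'(\frac12)$, and Lemma 5(c) gives $m_0>\frac12$.

### Proof of (6.1)

Define
$$\Phi(m,y)=\frac{m+y/2}{1-y^2}+\frac12\operatorname{artanh}y,\qquad\text{so that}\quad\Phi_m=\frac1{1-y^2},\quad\Phi_y=\frac{1+2my}{(1-y^2)^2}.$$
By (3.2), the function $y(m)=-g(m)-m$ satisfies $y'\le-(1-y^2)/(1+2my)$. Hence $\Phi(m,y(m))$ is nonincreasing. Writing $\Psi=\Phi(\frac12,\cdot)$, we get
$$\Psi(y(\tfrac12))\ge\Phi(d,0)=d .$$
Now $\Psi(y_*)=\pi/4$ and $\Psi'(y)\ge1+y$. Thus
$$\Psi(y_*-\gamma)\le\tfrac\pi4-\gamma\big(1+y_*-\tfrac\gamma2\big)\le\tfrac\pi4-1.18\,\gamma<d .$$
It follows that $y(\frac12)>y_*-\gamma$. By (6.3) and the monotonicity of $f$ and $g$,
$$A(\alpha)=f(m_0)-g(m_0)\ge c-g(\tfrac12)\ge1+\gamma+y(\tfrac12)>1+y_* .$$

As $\alpha\to1$ we have $c\to\frac12$ and $d\to\frac\pi4$. Since $D_\alpha(g_\alpha,m)\ge1$, continuous dependence gives $g_\alpha(c)\to g_1(\frac12)$, where $g_1$ solves (1.5) with $\alpha=1$ and $g_1(\frac\pi4)=-\frac\pi4$. For $\alpha=1$, (3.2) is an equality. So $\Phi$ is constant along $g_1$, and $-g_1(\frac12)=\frac12+y_*$. Therefore $A(\alpha)\le c-g_\alpha(c)\to1+y_*$. This proves (6.1).

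### Proof of (6.2)

By (6.1) we may assume $\beta A(0)^2>(1+y_*)^2>1.545$. Then $\beta^2>0.84$. Put $\tau=-\log t\ge0$. We have $\beta=1/\cosh\tau$, so $\tau^2\le\beta^{-2}-1<0.2$. By Lemma 4,
$$d-c\le0.27\cdot\tfrac\pi4\cdot2\tau\le0.425\,\tau .$$

*Comparing $A(\alpha)^2$ with $4cd$.* Let $s_0=f'(m_0)=g'(m_0)\le0$. The numbers $f(m_0)$ and $g(m_0)$ are the two roots of $m_0^2-p^2-s_0D_\alpha(p,m_0)$, so their sum is $2m_0s_0$. Hence
$$|s_0|\le2m_0|s_0|=-g(m_0)-f(m_0)\le d-c .$$
On $[m_0,d]$ we have $D_\alpha(g,m)/(2m)\le\frac1{2m}+d\le1.8$. So (3.3) gives $g''\ge0.84/1.8$, and
$$G:=d+g(m_0)=\int_{m_0}^d|g'|\le\frac{1.8}{0.84}\int_{m_0}^d|g'|\,g''=\frac{1.8}{1.68}\,s_0^2\le1.08\,(d-c)^2 .$$
Since $A(\alpha)\ge c+d-G>0$ and $c+d\le\pi/2$,
$$A(\alpha)^2\ge(c+d)^2-\pi G\ge4cd-2.4\,(d-c)^2\ge4cd-0.44\,\tau^2. \tag{6.4}$$

*Estimating $4cd$.* Let $H(s)=\log\tanh(\pi e^s/2)$. Then $4cd=2\beta^{-1}e^{H(\tau)+H(-\tau)}$. With $x=\pi e^s$,
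$$\Big(H''(s)+\frac23\Big)\sinh^2x=\frac23\sinh^2x+x\sinh x-x^2\cosh x=\sum_{n\ge1}\Big(\frac{4^n}3-4n(n-1)\Big)\frac{x^{2n}}{(2n)!}.$$
The terms with $n\ge5$ are positive. With $u=x^2$, the first four terms sum to
$$\frac u{1080}\big((u-8)^2(u+12)+8(u-6)\big).$$
This is clearly nonnegative for $u\ge6$. It is also nonnegative for $0\le u\le6$, where $(u-8)^2(u+12)\ge48$. So $H''\ge-\frac23$, and $H(\tau)+H(-\tau)\ge2H(0)-\frac23\tau^2$.

Using $\log\cosh\tau\ge\frac{\tau^2}2-\frac{\tau^4}{12}$, $\tau^2<0.2$ and $\beta A(0)^2>1.5$, we obtain
$$4cd\ge\beta A(0)^2\,e^{-2\tau^2/3}\cosh^2\tau\ge\beta A(0)^2\Big(1+\frac{\tau^2}3-\frac{\tau^4}6\Big)\ge\beta A(0)^2+0.45\,\tau^2 .$$
Together with (6.4), this proves (6.2). ∎
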